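\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\Oo}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\Cc}{\mathcal C}
\newcommand{\SL}{\mathcal S}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title[Overhanging axisymmetric capillary water waves]{Global bifurcation of overhanging axisymmetric capillary water waves with vorticity and swirl}
\author{Claude}
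\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct global continua of steady periodic capillary waves on an axisymmetric jet with general vorticity and swirl, without requiring the surface to be a graph. A bound on Stokes' stream function is shown to control the Bernoulli constant and the length of the profile and, as long as the surface stays away from the axis, also the curvature and the velocity, however close the surface comes to itself. This removes loss of regularity from the list of global alternatives. For short periods, under a growth condition on the laminar flows, we determine which alternative occurs: the continuum passes through overhanging waves and reaches a wave that encloses toroidal bubbles.
\end{abstract}
\maketitle

\section{Introduction}
Steady water waves in two dimensions need not be graphs. The classical examples are Crapper's capillary waves \cite{Crapper}, which overturn as their amplitude grows and finally trap a bubble of air. They persist under various perturbations \cite{AAW,deBoeck,CEG}, and similar behaviour has been established for gravity waves with constant vorticity \cite{CadiotHaziot,Goncalves,HurWheeler}. Global bifurcation theories that admit such profiles are available as well \cite{ASW,CSV,WW}. In three dimensions much less is known; for instance, the recent global theory for doubly periodic waves on Beltrami flows \cite{HTW} concerns graphs.

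The subject of this paper is axisymmetric waves on a liquid jet with surface tension. For irrotational flow, the computations of Vanden-Broeck, Miloh and Spivack \cite{VMS} and of Osborne and Forbes \cite{OF} show profiles which, like planar capillary waves, overhang and eventually trap bubbles. Erhardt, Wahl\'en and Weber \cite{EWW} proved a global bifurcation theorem for general vorticity and swirl, and Otsetova, Wahl\'en and Weber \cite{OWW} constructed continua issuing from static unduloids. In both papers the surface is a graph, and the continuum may end because the $C^{2,\alpha}$-norm of this graph becomes unbounded. That alternative does not distinguish a vertical tangent from a corner, a cusp or a profile of unbounded length. The inclusion of overhanging waves is posed as an open problem in \cite{EWW}.

Our first aim is to solve this problem and, at the same time, to sharpen the alternatives in \cite[Theorem 6.2]{EWW}. We show that if the stream function is bounded along the continuum, and the continuum does not return to another laminar flow, then one of three things happens. The surface reaches the axis while the flux tends to zero; or a classical solution with trapped bubbles is attained; or a neck of fluid closes with bounded curvature, which requires swirl. We need only a sign change in the dispersion relation, so that the simplicity, transversality and Dirichlet non-degeneracy hypotheses of \cite{EWW} are dropped. The main new ingredient is a set of a priori bounds that use no quantitative information on the embeddedness of the surface. (Possible singularities of individual planar waves with surface tension were studied by different methods by Weiss and Zhang \cite{WZ}.)

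Our second aim is to show that overturning really takes place. For all sufficiently short periods, and for a class of vorticity and swirl functions that includes all sublinear ones, we prove that the continuum reaches a wave with trapped toroidal bubbles. To our knowledge this is the first existence proof for overhanging travelling waves on a jet, even for irrotational flow.

The paper is organised as follows. Section~\ref{sec:problem} states the problem. In Section~\ref{sec:prelim} we write it as a compact fixed point equation. Here we combine the conformal flattening of \cite{CV,WW} and the use of the tangent angle as an unknown, as in \cite{ASW}, with Ni's passage to five dimensions \cite{Ni}, as in \cite{EWW}. In Section~\ref{sec:lin} we compute the index of the laminar flows, and in Section~\ref{sec:bounds} we prove the a priori bounds. The global result is Theorem~\ref{thm:global} in Section~\ref{sec:global}. Finally, Section~\ref{sec:short} treats short waves by comparison with Crapper's family, in the spirit of \cite{AAW,CEG,Goncalves}; see Theorem~\ref{thm:short}.

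For general periods we do not decide between the alternatives. This would presumably require a nodal property, and we know of none for this problem.

\section{The problem and its governing equations}\label{sec:problem}
We use cylindrical coordinates $(r,\vartheta,z)$ in a frame moving with the wave, and identify a point of the meridian half-plane with $z+ir$. Fix the period $L=2\pi/\nu$, the mean radius $d>0$, the coefficient of surface tension $\sigma>0$, and $\alpha\in(0,1)$.

A \emph{profile} is a simple regular $C^{2,\alpha}$-curve $S\subset\{r>0\}$ which runs from $z=-\infty$ to $z=+\infty$, is $L$-periodic, and is symmetric about $z=0$. The fluid domain $\Omega$ lies between the axis and $S$, thus to the right of $S$; we call the other side the air. We write $s$ for arc length, $\theta$ for the tangent angle, so that $(z_s,r_s)=(\cos\theta,\sin\theta)$, $\ell$ for the length of one period, and $r_-$, $r_+$ for the minimum and maximum of $r$ on $S$.

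The velocity is given in terms of Stokes' stream function $\Psi$ by
\[
\bm u=\frac{\Psi_z}{r}\bm e_r+\frac{F(\Psi)}{r}\bm e_\vartheta-\frac{\Psi_r}{r}\bm e_z,
\]
and the equations are (see \cite[Sections 2, 3]{EWW})
\begin{subequations}\label{eq:problem}
\begin{align}
\Psi_{rr}-\frac1r\Psi_r+\Psi_{zz}&=-r^2\gamma(\Psi)-(FF')(\Psi)&&\text{in }\Omega,\label{eq:pde}\\
\sigma\theta_s&=\frac{|\nabla\Psi|^2+F(m)^2}{2r^2}+\frac{\sigma\cos\theta}{r}-Q&&\text{on }S,\label{eq:bern}\\
\Psi&=m&&\text{on }S,\\
\Psi&=0&&\text{on }r=0,
\end{align}
\end{subequations}
with constants $m$ and $Q$. The steady Euler equations then hold with the pressure
\begin{equation}\label{eq:p}
p=Q-\frac12|\bm u|^2+\int_\Psi^m\gamma(t)\,dt,
\end{equation}
and \eqref{eq:bern} says that $p=-\sigma(\theta_s-r^{-1}\cos\theta)$ on $S$. We require one period $\Omega^*$ of $\Omega$ to have area
\begin{equation}\label{eq:area}
|\Omega^*|=dL.
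\end{equation}
For graphs this is the normalisation of \cite{EWW}. Throughout we assume that
\begin{equation}\label{eq:ass}
\gamma\in C^1(\R),\quad F\in C^{2,1}_{\rm loc}(\R),\quad\|\gamma'\|_\infty+\|(FF')'\|_\infty<\infty,\quad F(0)=0.
\end{equation}

\section{Preliminaries}\label{sec:prelim}
\subsection{The equation in five dimensions}
Put $\Psi=r^2\psi$ and regard $r$ as the radial variable in $\R^4$. Then \eqref{eq:pde} becomes
\[
\Delta_5\psi=-f(r,\psi),\qquad f(r,\psi)\coloneqq\gamma(r^2\psi)+r^{-2}(FF')(r^2\psi).
\]
By \eqref{eq:ass}, $f$ extends to a $C^1$-function on $\R^2$, and $f_\psi$ is bounded for bounded $r$. By a \emph{wave} we mean a solution of \eqref{eq:problem}, \eqref{eq:area} for which $\psi$ is even and $L$-periodic in $z$ and of class $C^{2,\alpha}$ on the closure of the five-dimensional domain.

\subsection{Trivial solutions}
For $\lambda\in\R$, let $\psi^\lambda$ be the unique solution of
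\begin{equation}\label{eq:triv}
\psi^\lambda(r)=\lambda-\int_0^rt^{-3}\int_0^tj^3f(j,\psi^\lambda(j))\,dj\,dt,\qquad r\ge0;
\end{equation}
cf.\ \cite[Section 3.3]{EWW}. By Gronwall's inequality it depends continuously on $\lambda$, and
\begin{equation}\label{eq:trivbound}
\|\psi^\lambda\|_{C^2([0,2d])}\le C(1+|\lambda|).
\end{equation}
Together with $S=\{r=d\}$, these functions give all $z$-independent waves, which we call trivial. We set
\[
m(\lambda)\coloneqq d^2\psi^\lambda(d),\qquad c(\lambda)\coloneqq2\psi^\lambda(d)+d\psi^\lambda_r(d),
\]
so that $-c(\lambda)$ is the axial velocity at the surface.

\subsection{Conformal flattening}
Let $\zeta=x+iy$. We write $\langle\cdot\rangle$ for the mean in $x$ and $\SL$ for evaluation at $y=h$. Given $h>0$ and an odd function $\theta=\sum_{k\ge1}\theta_k\sin(k\nu x)$ of class $C^{0,\alpha}$, define on $|y|\le h$
\begin{equation}\label{eq:Z}
W(\zeta)\coloneqq-\sum_{k\ge1}\theta_k\frac{\cos(k\nu\zeta)}{\sinh(k\nu h)},\qquad Z(\zeta)=z+ir\coloneqq\frac{1}{\langle e^W|_{y=0}\rangle}\int_0^\zeta e^W.
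\end{equation}
Then $\SL\operatorname{Im}W=\theta$, and by Privalov's theorem $Z$ is of class $C^{1,\alpha}$ up to the boundary, with $Z'\ne0$. Moreover, $Z(\zeta+L)=Z(\zeta)+L$, the function $r$ is odd in $y$, and $\langle r\rangle=y$. In particular,
\begin{equation}\label{eq:h}
\min\SL r\le h\le\max\SL r.
\end{equation}

We regard $y$ as the radial variable in $\R^4$, so that the strip $0\le y\le h$ becomes a solid cylinder in $\R^5$. On this cylinder $\rho\coloneqq r/y$ is of class $C^{1,\alpha}$, and it is analytic in the interior, including the axis. If $\SL r\ge\varepsilon>0$, then $\rho\ge\varepsilon/h$ by the maximum principle. In the meridian plane we have $\Delta_5=r^{-3}\operatorname{div}(r^3\nabla\,\cdot\,)$. Since $Z$ is conformal, \eqref{eq:pde} is therefore transformed into
\begin{equation}\label{eq:flat}
\operatorname{div}_5(\rho^3\nabla\psi)=-\rho^3|Z'|^2f(r,\psi),
\end{equation}
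which has no singularity on the axis. We use the same letter for a function and its composition with $Z$.

\subsection{Reformulation}
Let $\X$ be the Banach space of tuples $w=(\theta,h,m,\psi)$, where $\theta\in C^{0,\alpha}(\R)$ is odd and $L$-periodic, $h,m\in\R$, and $\psi$ is a continuous function of $(x,y/h)\in\R\times[0,1]$ which is even and $L$-periodic in $x$. We introduce the open sets
\[
\U\coloneqq\{w\in\X:h>0,\ \SL r>0\},\qquad\Oo\coloneqq\{w\in\U:\SL Z\text{ is injective}\},
\]
and the sets $\U_\varepsilon\coloneqq\{w\in\U:\SL r\ge\varepsilon\}$, which are closed in $\X$ by \eqref{eq:h}. For $w\in\U$, let $\varphi$ be the periodic solution of
\begin{equation}\label{eq:phi}
\operatorname{div}_5(\rho^3\nabla\varphi)=-\rho^3|Z'|^2f(r,\psi),\qquad\SL\varphi=m/(\SL r)^2.
\end{equation}
It is unique, hence radial and even in $x$. On $y=h$ we put
\[
\B\coloneqq\frac{((r^2\varphi)_y)^2}{2r^2|Z'|^2}+\frac{F(m)^2}{2r^2}+\frac{\sigma\cos\theta}{r},\qquad Q\coloneqq\frac{\langle|Z'|\B\rangle}{\langle|Z'|\rangle},
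\]
and we define $\M\colon\R\times\U\to\X$ by
\[
\M(\lambda,w)\coloneqq\Big(\frac1\sigma\int_0^x\SL|Z'|\,(\B-Q),\ \ h+d-\langle\SL(rz_x)\rangle,\ \ m+\lambda-\langle\psi|_{y=0}\rangle,\ \ \varphi\Big).
\]
In contrast to \cite{EWW}, the constant $m$ is an unknown, and $\lambda$ is read off on the axis. This is what makes a spectral assumption on the $x$-independent mode unnecessary.

\begin{lemma}\label{lma:M}
The map $\M$ is of class $C^1$ and is compact on bounded subsets of $\R\times\U_\varepsilon$ for each $\varepsilon>0$. At a fixed point $w=\M(\lambda,w)$, both $Z$ and $\psi$ are of class $C^{2,\alpha}$. The fixed points in $\R\times\Oo$ correspond bijectively to waves.
\end{lemma}
\begin{proof}
In the variables $(x,y/h)$, the coefficients in \eqref{eq:phi} depend smoothly on $(\theta,h)$ in $C^{0,\alpha}$. The boundary datum depends smoothly on $w$ in $C^{1,\alpha}$, and the right-hand side is a $C^1$-function of $w$ with values in $C^0$. By \cite[Theorems 8.33, 8.34]{GT}, the map $w\mapsto\varphi\in C^{1,\alpha}$ is of class $C^1$ and is bounded on bounded subsets of $\U_\varepsilon$. The same then holds for the first component of $\M$, with values in $C^{1,\alpha}$. This proves the first claim. At a fixed point we have $\theta\in C^{1,\alpha}$, so $Z\in C^{2,\alpha}$, and then $\psi\in C^{2,\alpha}$ by Schauder theory.

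If moreover $w\in\Oo$, the argument principle shows that $Z$ maps $0<y<h$ conformally onto the domain below the profile $\SL Z$. The first, second and fourth components of the fixed point equation are \eqref{eq:bern}, \eqref{eq:area}, and \eqref{eq:flat} with its boundary condition.

Conversely, given a wave, there are a unique $h$ and a unique conformal map $Z$ of $0<y<h$ onto $\Omega$ with $Z(\zeta+L)=Z(\zeta)+L$ and $Z(0)=0$; see \cite[Appendix A]{CV}. It is symmetric by uniqueness, and of class $C^{2,\alpha}$ with $Z'\neq0$ on the closed strip by the Kellogg--Warschawski theorem. The branch of $\log Z'$ that is real on the axis is periodic, and its imaginary part is odd in $x$. Hence $Z$ has the form \eqref{eq:Z}; in particular, $\theta$ is periodic. Averaging \eqref{eq:bern} gives the formula for $Q$, and the third component determines $\lambda$.
\end{proof}
From now on we identify waves with fixed points. The trivial ones are $(\lambda,w^\lambda)$, where $w^\lambda\coloneqq(0,d,m(\lambda),\psi^\lambda)$.

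A limit of waves that lies in $\R\times(\U\setminus\Oo)$ will be called a \emph{touching wave}. For such a limit, $Z$ is univalent in $0<y<h$ by Hurwitz's theorem, and is of class $C^{2,\alpha}$ with $Z'\ne0$ up to the boundary. We thus have a classical solution in the image $\Omega$ of this strip, whose boundary curve has a loop. Since $\Omega$ is connected, reaches the axis and does not meet the loop, the loop encloses air. In three dimensions this is a toroidal bubble. Along the loop $\cos\theta$ has integral zero and does not vanish identically. Consequently, every wave close to a touching wave is \emph{overhanging}, that is, $\cos\theta<0$ somewhere.

\section{Linearisation at the trivial solutions}\label{sec:lin}
\subsection{Computing derivatives}
Fix $\lambda$ and write $c=c(\lambda)$, $m=m(\lambda)$ and $q(r)=f_\psi(r,\psi^\lambda(r))$. The operator $I-\M_w(\lambda,w^\lambda)$ commutes with the projections onto the Fourier modes in $x$.

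Consider a mode $k\ge1$ and put $n=k\nu$. Then $\delta h=\delta m=0$. If $\delta\theta=-n\eta\sin nx$ with $\eta\in\R$, then \eqref{eq:Z} gives $\delta r=\eta\cos(nx)\sinh(ny)/\sinh(nd)$. As in \cite[Section 4.2]{EWW}, we pass to the good unknowns
\[
\chi(y)\cos nx=\delta\psi-\psi^\lambda_r\,\delta r,\qquad\tilde\chi(y)\cos nx=\delta\varphi-\psi^\lambda_r\,\delta r.
\]
Since $\psi^\lambda(r)$ solves \eqref{eq:flat} for every $Z$, linearising \eqref{eq:phi} yields
\begin{equation}\label{eq:chi}
(n^2-\Delta_4)\tilde\chi=q\chi,\qquad\tilde\chi(d)=-c\eta/d.
\end{equation}
On $y=h$ we have $r_y/|Z'|=\cos\theta$. Hence the variation of $(r^2\varphi)_y/(r|Z'|)$ is $\cos nx$ times
\[
-d^{-1}(d^2\gamma+FF')(m)\,\eta+2\tilde\chi(d)+d\tilde\chi'(d).
\]
It follows that $\delta\B=(cd\tilde\chi'(d)-\Lambda\eta)\cos nx$, where
\[
\Lambda(\lambda)\coloneqq\frac{\sigma}{d^2}+\frac{F(m)^2}{d^3}+\frac{2c^2+c\,(d^2\gamma+FF')(m)}{d}.
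\]
On the $k$th mode, $I-\M_w$ is therefore conjugate to
\begin{equation}\label{eq:block}
(\eta,\chi)\mapsto\Big(\eta+\frac{cd\tilde\chi'(d)-\Lambda\eta}{\sigma n^2},\ \chi-\tilde\chi\Big).
\end{equation}

\subsection{Kernel and index}
Let $\beta_k$ be the solution of
\[
\beta''+\frac3r\beta'+(q-(k\nu)^2)\beta=0,\qquad\beta(0)=1,\quad\beta'(0)=0,
\]
and define the dispersion function
\begin{equation}\label{eq:E}
E_k(\lambda)\coloneqq\big(\sigma(k\nu)^2-\Lambda(\lambda)\big)\beta_k(d)-c(\lambda)^2\beta_k'(d).
\end{equation}
On $[0,d]$ we have $|q|\le q_0$ with $q_0$ independent of $\lambda$. Sturm comparison with $I_1(r\sqrt{(k\nu)^2\pm q_0})/r$, where $I_1$ is the modified Bessel function, shows that
\begin{equation}\label{eq:beta}
\beta_k(d)>0,\qquad\beta_k'(d)/\beta_k(d)=k\nu(1+o(1))\qquad\text{as }k\nu\to\infty,
\end{equation}
uniformly in $\lambda$. In particular, for each $\lambda$ we have $E_k(\lambda)>0$ for all large $k$.

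\begin{lemma}\label{lma:index}
If $E_k(\lambda)\neq0$ for all $k\ge1$, then $I-\M_w(\lambda,w^\lambda)$ is invertible. Its Leray--Schauder index is $\iota\prod_{k\ge1}\sgn E_k(\lambda)$, where $\iota=\pm1$ does not depend on $\lambda$.
\end{lemma}
\begin{proof}
The generalised eigenspaces of the compact operator $\M_w$ split into modes, so we may treat each mode separately and multiply the indices.

For an element of the kernel in the mode $k=0$, the second and third components give $\delta h=0$ and $\delta\psi(0)=0$. The fourth gives $(\Delta_4+q)\delta\psi=0$, whence $\delta\psi=0$ and $\delta m=0$. This block is thus invertible for every $\lambda$, and its index $\iota$ is constant.

Now let $k\ge1$ and suppose first that $\beta_k(d)\ne0$. Let $G$ be the Dirichlet inverse of $n^2-\Delta_4$ on radial functions. The $\chi\chi$-entry of \eqref{eq:block} is $I-Gq$, which is invertible. As $Gq$ is symmetric with respect to the form of $n^2-\Delta_4$, the number of its eigenvalues above $1$ is the Morse index of $n^2-\Delta_4-q$. By Sturm's oscillation theorem this is the number of zeros of $\beta_k$ in $(0,d)$. Hence $I-Gq$ has index $\sgn\beta_k(d)$. The Schur complement is found by inserting $\chi=\tilde\chi=-c\eta\beta_k/(d\beta_k(d))$ into the first component, and equals $E_k/(\sigma n^2\beta_k(d))$. So the block is invertible and has index $\sgn E_k$.

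If $\beta_k(d)=0$, then $c\beta_k'(d)\neq0$ because $E_k\ne0$. For an element of the kernel, $\chi=\tilde\chi$ is a multiple of $\beta_k$. Then \eqref{eq:chi} gives $\eta=0$, and \eqref{eq:block} gives $\chi=0$. Adding a small constant to $q$ changes neither the index nor $\sgn E_k$, and leads back to the first case.
\end{proof}

\section{A priori bounds}\label{sec:bounds}
In this section we consider an arbitrary wave with $|\Psi|\le M$. Constants $C$ depend only on $M,L,d,\sigma,\gamma,F$ unless stated otherwise, and $B_t(P)$ is a disc in the meridian plane. We shall use that $v=r^{-1/2}(\Psi-m)$ vanishes on $S$ and satisfies the planar equation
\begin{equation}\label{eq:v}
\Delta v=\frac{3v}{4r^2}-r^{-1/2}\big(r^2\gamma(\Psi)+(FF')(\Psi)\big).
\end{equation}

\subsection{Two boundary estimates}
Neither of the following estimates involves the distance between different parts of $S$.
\begin{lemma}\label{lma:bdry}
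Let $P\in S$ and $0<t<r(P)$. Let $v$ be of class $C^2$ up to the boundary in $\Omega\cap B_t(P)$, with $v=0$ on $S$ and $|\Delta v|\le A$. Then the following holds with an absolute constant $C_0$.
\begin{enumerate}[label=(\roman*)]
\item For $0<\delta\le t$,
\[
\sup_{\Omega\cap B_\delta(P)}|v|\le C_0(\delta/t)^{1/2}\Big(\sup_{\Omega\cap\partial B_t(P)}|v|+At^2\Big).
\]
\item Suppose that $|\theta_s|\le1/t$ on $S\cap B_t(P)$, and let $D$ be the component of $\Omega\cap B_{t/2}(P)$ adjacent to $P$. Then $|\nabla v(P)|$ and $|v(X)|/|X-P|$, $X\in D$, are at most $C_0(t^{-1}\sup_D|v|+At)$.
\end{enumerate}
\end{lemma}
\begin{proof}
After a translation and a dilation we have $P=0$ and $t=1$.

(i) Let $N$ be the expression in brackets. The function $|v|+A|X|^2/4$ is subharmonic in $\Omega\cap B_1$ and at most $N|X|^2$ on its boundary. The curve $S$ meets every circle about $0$. By Beurling's projection theorem \cite[Section III.9]{GM}, the part of the boundary outside $B_j$ therefore has harmonic measure at most $C(|X|/j)^{1/2}$ at $X$. Hence
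\[
|v(X)|\le CN\int_0^12j\,(|X|/j)^{1/2}\,dj\le CN|X|^{1/2}.
\]

(ii) Rotate so that the tangent at $0$ is horizontal, with the air above. The arc $|s|\le1$ is the graph of a function $g$ with $|g(\xi)|\le\xi^2$, over an interval containing $[-\sin1,\sin1]$. The set $D$ lies below this graph and so does not meet $B_{1/8}(i/8)$. The function $64-|X-i/8|^{-2}$ is nonnegative on $\overline D$ and vanishes at $0$. It exceeds $1$ on $\partial B_{1/2}$, and its Laplacian is less than $-1$ in $D$. Multiplied by $\sup_D|v|+A$, it dominates $|v|$ in $D$.
\end{proof}

\subsection{The Bernoulli constant, the length and the flux}
\begin{lemma}\label{lma:momentum}
We have $Q\ge\sigma/r_+>0$ and
\[
r_++\ell+\iint_{\Omega^*}\frac{|\nabla\Psi|^2}{r^2}\,dr\,dz\le C(1+Q).
\]
\end{lemma}
\begin{proof}
At a highest point of $S$ we have $\cos\theta=1$ and $\theta_s\le0$, so \eqref{eq:bern} gives the first claim. The radial Euler equation reads
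\[
\big(r((u^r)^2+p)\big)_r+(ru^ru^z)_z=p+(u^\vartheta)^2.
\]
Integrate it over $\Omega^*$. Since $\bm u$ is tangent to the surface, the left-hand side gives
\[
\int_0^\ell rp\cos\theta\,ds=\sigma\int_0^\ell\big(1-(r\sin\theta)_s\big)\,ds=\sigma\ell.
\]
By \eqref{eq:p} and \eqref{eq:area}, therefore,
\[
\sigma\ell+\iint_{\Omega^*}\frac{|\nabla\Psi|^2}{2r^2}\le QdL+C+\iint_{\Omega^*}\frac{F(\Psi)^2}{2r^2}.
\]
Extend $\Psi$ by $m$ to the air. We have $F(\Psi)^2\le C\Psi^2$, and the Cauchy--Schwarz inequality gives
\[
\int_0^{r_0}\frac{\Psi^2}{r^2}\,dr\le\frac{r_0^2}{6}\int_0^{r_0}\frac{\Psi_r^2}{r^2}\,dr.
\]
For a small fixed $r_0$, the part of the swirl term with $r<r_0$ is thus absorbed on the left, and the remaining part is bounded. Finally, $r_+\le r_-+\ell\le d+\ell$.
\end{proof}

The idea of the next proof is that a large value of $Q$ would force the profile to curl up at its highest point.

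\begin{proposition}\label{prop:Q}
We have $Q+\ell+r_+\le C$ and $|m|\le Cr_-$.
\end{proposition}
\begin{proof}
Put $b=\sigma/Q$ and $R=r_+\ge d$, and let $P$ be a highest point of $S$. We assume that $b$ is small and derive a contradiction. By Lemma~\ref{lma:momentum}, $R\le C/b$.

\emph{Step 1: a barrier.} On $\Omega\cap\{r>R/2\}$ let $v=(Rr)^{-1/2}(\Psi-m)$. Then $|v|\le C_1/R$ and, by \eqref{eq:v}, $|\Delta v|\le C_1R$. With $t=R-r$ and $t_0=d^2/(2R)\le R/2$, the maximum principle on $\Omega\cap\{t<t_0\}$ gives
\[
|v|\le\frac{C_1t}{Rt_0}+C_1Rt(t_0-t)\le Ct.
\]
For $t\ge t_0$ the bound $|v|\le Ct$ is immediate. In $B_{30b}(P)$ we thus have
\begin{equation}\label{eq:top}
|v|\le Cb\ \text{ and }\ |\Delta v|\le C/b\ \text{ in }\Omega,\qquad|\theta_s+1/b|\le C(1+|\nabla v|^2)\ \text{ on }S,
\end{equation}
the last inequality being a consequence of \eqref{eq:bern}.

\emph{Step 2: the curvature near $P$.} We use the point selection argument familiar from minimal surface theory. Let the maximum $K$ of $(20b-|X-P|)|\theta_s(X)|$ over $S\cap\overline{B_{20b}(P)}$ be attained at $X_0$. If $K>0$, put
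\[
D_0=20b-|X_0-P|,\qquad k_0=|\theta_s(X_0)|,\qquad\delta=\tfrac12\min\{D_0,1/k_0\}\le10b.
\]
Then $|\theta_s|\le2k_0\le1/\delta$ on $S\cap B_\delta(X_0)$. Lemma~\ref{lma:bdry}(i) with $t=10b$ gives $|v|\le C(b\delta)^{1/2}$ in $B_\delta(X_0)$, and then part (ii) gives $|\nabla v(X_0)|^2\le Cb/\delta$. By \eqref{eq:top},
\[
k_0\le2/b+Cb(k_0+1/D_0),\qquad\text{so that}\qquad K\le40+Cb(K+1).
\]
For small $b$ it follows that $K\le81$, and hence $|\theta_s|\le41/b$ on $S\cap B_{18b}(P)$. Applying Lemma~\ref{lma:bdry}(ii) with $t=b/41$, we obtain $|\nabla v|\le C$ on $S\cap B_{17b}(P)$. Therefore
\begin{equation}\label{eq:circle}
\theta_s=-1/b+O(1)<0\qquad\text{on all of }S\cap B_{17b}(P).
\end{equation}

\emph{Step 3: the contradiction.} Measure $s$ from $P$. After dilation by $1/b$, the arc $|s|\le3\pi b$ is $O(b)$-close in $C^1$ to the multiply covered circle $P-ib+ibe^{-is/b}$. It therefore contains two disjoint crosscuts of the half-plane $\{r>R-b\}$, both traversed clockwise and both close to the upper semicircle. The bounded domains that they cut off both contain $P-ib/2$. So one of these domains, say $U$, contains the other crosscut.

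Consequently $U$ contains air. Let $X$ maximise $r$ on the closure of the air in $U$. The inner side of the crosscut bounding $U$ is fluid, so $X\in U$, and thus $X\in S\cap B_{17b}(P)$. Near $X$ the air lies below the horizontal line through $X$. Hence $\cos\theta=-1$ and $0\ge r_{ss}=-\theta_s$ at $X$, contrary to \eqref{eq:circle}. This proves $Q\le C$, and Lemma~\ref{lma:momentum} bounds $\ell$ and $r_+$.

\emph{Step 4: the flux.} Let $z_0+ir_-$ be a lowest point of $S$. Every semicircle about $z_0$ of radius $t\in(r_-,2r_-)$ joins the axis to $S$, so the integral of $|\nabla\Psi|^2$ along it is at least $m^2/(\pi t)$. These semicircles meet a bounded number of periods, as $r_-\le d$. Integrating in $t$ and using Lemma~\ref{lma:momentum}, we find $m^2/r_-^2\le C$.
\end{proof}

\subsection{Curvature and velocity}
At a point of maximal curvature $K$, Lemma~\ref{lma:bdry} and \eqref{eq:bern} only give $K\le CK$. The problem is thus critical, and we have to gain a logarithm.

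\begin{proposition}\label{prop:curv}
If $r_-\ge\varepsilon>0$, then $|\theta_s|\le C$ on $S$ and $|\psi|+|\bm u|\le C$ in $\Omega$, where $C$ now also depends on $\varepsilon$.
\end{proposition}
\begin{proof}
Integrating \eqref{eq:bern} over a period and using Proposition~\ref{prop:Q}, we obtain first $\int_0^\ell|\nabla\Psi|^2\,ds\le C$ and then $\int_0^\ell|\theta_s|\,ds\le C$. A period of $S$ thus consists of boundedly many arcs on which $\theta$ varies by at most $\pi/3$. Each of them is a Lipschitz graph, so
\begin{equation}\label{eq:ahlfors}
\operatorname{length}(S\cap B_t(X))\le Ct\qquad\text{for all }X\text{ and all }t\le1.
\end{equation}

Let $P\in S$ and $t_0=\min\{\varepsilon,1\}/4$, and extend $v=r^{-1/2}(\Psi-m)$ by zero to the air. By \eqref{eq:v}, in $B_{2t_0}(P)$ the distribution $\Delta v$ is the sum of a bounded function and a measure $g\,ds$ on $S'=S\cap B_{2t_0}(P)$. Here $|g|=|\nabla v|$, so $\int_{S'}g^2\,ds\le C$. The potential
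\[
V(X)=\frac1{2\pi}\int_{S'}\log|X-Y|\,g(Y)\,ds(Y)
\]
is bounded in $B_{2t_0}(P)$ by \eqref{eq:ahlfors}. Hence $v-V$ is bounded and has bounded Laplacian there, and $|\nabla(v-V)|\le C$ in $B_{t_0}(P)$.

Let $\omega(j)=\min\{j,1/j\}^{1/2}$. For $|X-P|=t\le t_0$ we claim that
\[
\int_{S'}\Big(\log\frac{|X-Y|}{|P-Y|}\Big)^2\frac{ds(Y)}{\omega(|Y-P|/t)}\le Ct.
\]
Indeed, put $j=|Y-P|/t$. The integrand is at most $Cj^{-1/2}\log^2(3/j)$ for $j\le1/2$, at most $C\log^2(6t/|X-Y|)$ for $1/2\le j\le2$, and at most $Cj^{-3/2}$ for $j\ge2$. The claim follows from \eqref{eq:ahlfors} by summing over dyadic annuli.

Put $\mu(t)=\max_{\partial B_t(P)}|v|$. Since $v(P)=0$, the Cauchy--Schwarz inequality now yields
\[
\mu(t)^2\le Ct^2+Ct\int_{S'}\omega(|Y-P|/t)\,g(Y)^2\,ds(Y).
\]
As $\int_0^\infty\omega(j)\,dj/j=4$, we conclude that $\int_0^{t_0}\mu(t)^2t^{-2}\,dt\le C$. On the other hand, Lemma~\ref{lma:bdry}(i) gives
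\[
\frac1{\delta t}\sup_{B_\delta(P)}v^2\le C\,\frac{\mu(t)^2+t^4}{t^2}\qquad\text{for }\delta<t<t_0.
\]
Integration in $t$ leads to
\begin{equation}\label{eq:log}
\sup_{B_\delta(P)}v^2\le\frac{C\delta}{\log(t_0/\delta)}.
\end{equation}

Now choose $P$ where $K=\max_S|\theta_s|$ is attained, and suppose that $K>1/t_0$. By \eqref{eq:bern}, Lemma~\ref{lma:bdry}(ii) and \eqref{eq:log} with $\delta=1/K$,
\[
K\le C+C|\nabla v(P)|^2\le C+\frac{CK}{\log(t_0K)}.
\]
Hence $K\le C$.

Lemma~\ref{lma:bdry}(ii) with a fixed radius now shows that $|v|\le C\dist(\cdot,S)$ near $S$. Interior gradient estimates then bound $\nabla\Psi$ in $\Omega\cap\{r\ge\varepsilon/2\}$. In the five-dimensional cylinder $r<\varepsilon$ we have $|\Delta_5\psi|\le C(1+|\psi|)$, and $|\psi|\le M/r^2$ is locally integrable. The local maximum principle \cite[Theorem 9.20]{GT} and interior estimates bound $\psi$ and $\nabla\psi$ for $r\le\varepsilon/2$. This bounds $\bm u$ everywhere.
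\end{proof}

\section{Global bifurcation}\label{sec:global}
We use Rabinowitz' theorem \cite{Rabinowitz} in the following form, and recall the argument since the bifurcation points need not be isolated.

\begin{theorem}\label{thm:Rab}
Let $\Oo$ be an open subset of a Banach space $\X$, and let $\M\in C^1(\R\times\Oo;\X)$ be compact near each point. Let $(\lambda,w^\lambda)$, $\lambda\in\R$, be a continuous curve of fixed points, called trivial, and let $\Sigma$ be the closure in $\R\times\Oo$ of the set of all other fixed points. Suppose that $\lambda_-<\lambda_+$ and that the operators $I-\M_w(\lambda_\pm,w^{\lambda_\pm})$ are invertible with opposite indices. Then $\Sigma$ contains a point $(\lambda_0,w^{\lambda_0})$, $\lambda_0\in(\lambda_-,\lambda_+)$, whose component in $\Sigma$ is not compact or contains a trivial solution with $\lambda\notin[\lambda_-,\lambda_+]$.
\end{theorem}
\begin{proof}
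Let $T$ be the trivial arc over $[\lambda_-,\lambda_+]$. Its endpoints do not lie in the locally compact set $\Sigma$. If the assertion fails, Whyburn's separation lemma gives a compact, relatively open, possibly empty set $K\subset\Sigma$ whose trivial elements are exactly those of $\Sigma\cap T$. Take a small neighbourhood $V$ of $K$ such that $\overline V\cap\Sigma=K$ and $\overline V$ contains no trivial solution with $\lambda\notin(\lambda_-,\lambda_+)$. Letting $\lambda\to\pm\infty$ shows that $I-\M$ has degree zero on the sections of $V$ at $\lambda_\pm$. The union of $V$ with a thin tube about $T$ has no fixed point on its boundary over $[\lambda_-,\lambda_+]$. By homotopy invariance the two indices agree, a contradiction.
\end{proof}

One more notion is needed. Suppose that profiles $S_n$ of uniformly bounded curvature converge in $C^1$. We say that \emph{a neck closes at $P$} if, in a fixed square centred at $P$, two arcs of $S_n$ are graphs $g_n^-<g_n^+$ with only fluid between them, and both converge to graphs through $P$. We can now state our main result.

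\begin{theorem}\label{thm:global}
Assume \eqref{eq:ass}. Let $\lambda_-<\lambda_+$ be such that $E_k(\lambda_\pm)\neq0$ for all $k\ge1$ and
\[
E_k(\lambda_-)E_k(\lambda_+)<0\qquad\text{for at least one }k,
\]
with $E_k$ given by \eqref{eq:E}. Let $\Sigma$ be the closure in $\R\times\Oo$ of the set of nontrivial waves. Then $\Sigma$ contains a trivial solution with parameter $\lambda_0\in(\lambda_-,\lambda_+)$ whose component $\Cc$ in $\Sigma$ has at least one of the following properties:
\begin{enumerate}[label=(\roman*)]
\item $\sup_\Cc\|\Psi\|_\infty=\infty$;
\item $\Cc$ contains a trivial solution with $\lambda\notin[\lambda_-,\lambda_+]$;
\item along a sequence in $\Cc$ the surface approaches the axis and the flux vanishes: $r_-\to0$ and $m=O(r_-)$;
\item a sequence of overhanging waves in $\Cc$ converges to a touching wave;
\item along a sequence in $\Cc$ a neck closes at a point $P$, and the limits of $m$ and $Q$ satisfy $F(m)^2\ge2Q\,r(P)^2>0$.
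\end{enumerate}
In particular, (v) is impossible without swirl. Unless (i) holds, $Q$, $\ell$ and $r_+$ are bounded on $\Cc$. Unless (i) or (iii) holds, so are $\lambda$, the curvature and the velocity.
\end{theorem}
\begin{proof}
Let $k$ be the largest index for which the sign changes; it exists by \eqref{eq:beta}. For the period $L/k$ the dispersion functions are $E_k,E_{2k},\dots$, and exactly one of them changes sign. By Lemmas~\ref{lma:M} and~\ref{lma:index}, Theorem~\ref{thm:Rab} applies for that period. The resulting component is a closed connected subset of $\Sigma$. Hence the component $\Cc$ of $\Sigma$ containing it satisfies (ii) or is not compact.

Suppose that (i) fails. Then Proposition~\ref{prop:Q} bounds $Q$, $\ell$ and $r_+$, and gives (iii) if $\inf_\Cc r_-=0$. Otherwise $r_-\ge\varepsilon>0$ on $\Cc$, and Proposition~\ref{prop:curv} bounds the curvature, the velocity, $\psi$, and hence $\lambda$. It remains to show that (iv) or (v) holds if, in this situation, $\Cc$ contains a sequence with no subsequence converging in $\R\times\Oo$.

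Passing to a subsequence, we may assume that $m_n\to m$ and $Q_n\to Q$, where $Q>0$ by Lemma~\ref{lma:momentum}. We may also assume that the profiles $S_n$, parametrised by arc length, converge in $C^1$ to a periodic immersed curve of class $C^{1,1}$. Finitely many sheets of this curve pass through any of its points $P$. They are mutually tangent, because the $S_n$ are simple. Take a small square centred at $P$ with one side parallel to the tangent. In it, $S_n$ consists for large $n$ of a fixed number of disjoint graphs, which converge to these sheets. The regions between the graphs are alternately fluid and air. We choose finitely many such squares so that the concentric squares of half the size cover one period of the limit curve, and distinguish two cases.

\emph{Case 1: in one of the squares, two adjacent graphs $g_n^-<g_n^+$ enclose fluid for infinitely many $n$.} Along a subsequence a neck then closes at the centre $P$. Let $\xi$ be the tangential coordinate and let $t>0$ be small. For $|\xi|\le2t$ the gap has width at most $Ct^2+o(1)$ as $n\to\infty$. Since the velocity is bounded, $|\Psi_n-m_n|\le Ct^2+o(1)$ there. By Lemma~\ref{lma:bdry}(ii), $|\nabla\Psi_n|\le Ct+o(1)$ on both graphs for $|\xi|\le t$.

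The upper graph is traversed in the direction of increasing $\xi$ and the lower one in the opposite direction. When we add the two equations \eqref{eq:bern}, the terms containing $\cos\theta$ thus cancel to leading order, and we obtain
\[
\sigma(g_n^+-g_n^-)''=\frac{F(m)^2}{r(P)^2}-2Q+O(t)+o(1)\qquad\text{for }|\xi|\le t.
\]
The limit of $g_n^+-g_n^-$ is nonnegative and vanishes at $0$, so it is not strictly concave near $0$. This gives (v).

\emph{Case 2: for large $n$, each square contains one graph, or two graphs with air between them.} By the curvature bound there is then $t_0\in(0,\varepsilon/4)$, independent of $n$, such that every point of $S_n$ is touched by a disc of radius $t_0$ contained in $\Omega_n$. Consider the positive harmonic function $H_n=h_n-\operatorname{Im}Z_n^{-1}$ on $\Omega_n$. In the strip $r<r_-$ the maximum principle and \eqref{eq:h} give
\[
H_n\ge h_n(1-r/r_-)\ge r_--r.
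\]
Thus $H_n\ge t_0$ at the centre of the disc that touches a lowest point. The centres of all the discs form a curve of bounded length per period, at distance at least $t_0$ from $\partial\Omega_n$. By Harnack's inequality, $H_n\ge1/C$ along this curve. Hopf's barrier in the discs then gives $|\nabla H_n|\ge1/C$ on $S_n$, that is, $\SL|Z_n'|\le C$.

Consequently $\theta_x=\theta_s\,\SL|Z'|$ is bounded along the sequence. By \eqref{eq:h} and the bounds on $m$, $\psi$ and $\lambda$, the sequence is bounded in $\R\times\U_\varepsilon$. By Lemma~\ref{lma:M} a subsequence converges in $\R\times\U_\varepsilon$. The limit does not belong to $\R\times\Oo$, so it is a touching wave, and (iv) holds.
\end{proof}

\begin{remark}
The function $\mathcal D$ of \cite{EWW} satisfies $E_k=-d^{-1}c^2\beta_k(d)\,\mathcal D(-(k\nu)^2,\lambda)$, and at its poles $E_k\neq0$ if $c\ne0$. Under the hypotheses of \cite[Theorem 6.2]{EWW}, Theorem~\ref{thm:global} therefore applies to any small interval about the bifurcation point considered there. The three kinds of blow-up in that theorem (of $\lambda$, of the $C^{2,\alpha}$-norm of the profile, and of a weighted $L^p$-norm of the vorticity) are replaced by the single alternative (i).
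\end{remark}

\begin{remark}
If $\gamma=F=0$, then $E_k$ has the sign of
\[
\sigma\big((k\nu)^2-d^{-2}\big)-4\lambda^2k\nu\,I_0(k\nu d)/I_1(k\nu d),
\]
and $\|\Psi\|_\infty=|m|$ by the maximum principle. For each $k$ with $k\nu d>1$ we thus obtain a continuum which reaches a wave with trapped bubbles, unless it meets another uniform flow or $|m|$ tends to $0$ or $\infty$ along a sequence in it.
\end{remark}

\section{Short waves}\label{sec:short}
We now fix $d,\sigma,\gamma,F$ and let $\nu\to\infty$. We assume that
\begin{equation}\label{eq:growth}
\liminf_{\lambda\to\infty}|c(\lambda)|/\lambda>0.
\end{equation}
This holds whenever $\gamma(t)$ and $(FF')(t)$ are $o(|t|)$ as $|t|\to\infty$, since then $c(\lambda)/\lambda\to2$ by \eqref{eq:triv}, \eqref{eq:trivbound} and dominated convergence. In particular, it covers both examples in \cite[Section 5.2]{EWW}. It also holds for the Beltrami flows $\gamma=0$, $F(t)=\varkappa t$ with $J_0(\varkappa d)\neq0$, for which $c(\lambda)=2\lambda J_0(\varkappa d)$.

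Put $a(\lambda)=c(\lambda)^2/(\sigma\nu)$. By \eqref{eq:growth}, for large $\nu$ we can choose $1\le\lambda_-<\lambda_+\le C\sqrt\nu$ such that
\[
a(\lambda_-)=\tfrac12,\qquad a(\lambda_+)=\tfrac32,\qquad\tfrac12\le a\le\tfrac32\ \text{ on }[\lambda_-,\lambda_+].
\]
On this interval $\Lambda=O(\nu)$. By \eqref{eq:beta}, $E_k/\beta_k(d)=\sigma\nu^2k\,(k-a+o(1))$ uniformly in $k$. Hence Theorem~\ref{thm:global} applies for large $\nu$.

In this section we regard functions on $y=h$ as $2\pi$-periodic functions of $\xi=\nu x$, and $\|\cdot\|$ denotes the $C^{0,\alpha}$-norm in $\xi$. For $\theta=\sum\theta_k\sin k\xi$ we put $\tau=\tau[\theta]\coloneqq-\sum\theta_k\cos k\xi$.

\subsection{The limiting equation}
\begin{lemma}\label{lma:limit}
For each $K>0$ there are $C$ and $\nu_0$ such that, if $\nu\ge\nu_0$, every wave with $\lambda\in[\lambda_-,\lambda_+]$, $h\ge d/2$ and $\|\theta\|\le K$ satisfies $|h-d|+|\SL r-d|\le C/\nu$, $|\psi|\le C\lambda$, and
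\begin{equation}\label{eq:approx}
\|\theta_\xi+a(\lambda)\sinh\tau\|\le C\|\theta\|/\nu.
\end{equation}
If moreover $\theta=0$, the wave is trivial.
\end{lemma}
\begin{proof}
By \eqref{eq:Z},
\begin{equation}\label{eq:decay}
|Z'-1|\le C\|\theta\|e^{-\nu(h-|y|)},\qquad\|\SL\log|Z'|-\tau\|\le C\|\theta\|e^{-\nu h}.
\end{equation}
Hence $|r-y|+\|\SL r-h\|\le C\|\theta\|/\nu$, and $d=\langle\SL(rz_x)\rangle=h+O(1/\nu)$. Furthermore,
\[
|\rho-1|+|\nabla\rho|+|\rho_y|/y\le C\|\theta\|e^{-\nu(h-y)/2}.
\]
For $y\ge h/2$ this is immediate from \eqref{eq:decay}. For $y\le h/2$ it follows from $\rho=\int_0^1\operatorname{Re}Z'(x+ijy)\,dj$ and Cauchy's estimates, as powers of $\nu$ are absorbed by the exponential.

The function $u=\Psi/y^2=\rho^2\psi$ is constant on $y=h$. It satisfies $\Delta_5u+f(y,u)=\mathcal E$, where
\[
\mathcal E=\frac{\nabla\rho\cdot\nabla u}{\rho}+\frac{2\rho_yu}{\rho y}-(|Z'|^2\rho^2-1)\gamma(y^2u)-(|Z'|^2-1)\frac{(FF')(y^2u)}{y^2}.
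\]
With $N=1+\|u\|_\infty+\|\nabla u\|_\infty$ we have $|\mathcal E|\le CN\|\theta\|e^{-\nu(h-y)/2}$. Write $u=\bar u(y)+\tilde u$, where $\bar u=\langle u\rangle$.

On bounded functions with zero mean in $x$, the Dirichlet heat semigroup of the periodic cylinder has norm at most $Ce^{-\nu^2t}$, since it is the product of the semigroup in $x$ and a contraction. Together with local $W^{2,p}$-estimates at the scale $1/\nu$, this gives
\[
\nu^2\|\tilde u\|_\infty+\nu\|\nabla\tilde u\|_\infty+\nu\|\SL\tilde u_y\|\le C\|\Delta_5\tilde u\|_\infty\le C\|\tilde u\|_\infty+CN\|\theta\|.
\]
For large $\nu$ the term $C\|\tilde u\|_\infty$ is absorbed. In particular, $\theta=0$ implies $\tilde u=0$, and the wave is then trivial.

The mean $\bar u$ solves $\bar u''+3\bar u'/y+f(y,\bar u)=0$ up to an error whose norm in $L^1(0,h)$ is $O(N/\nu)$, and $\bar u(0)=\lambda+O(N/\nu)$. Comparing with \eqref{eq:triv} and using Gronwall's inequality, we get $\|\bar u-\psi^\lambda\|_{C^1([0,h])}\le CN/\nu$. Thus $N\le C\lambda+CN/\nu$, and so $N\le C\lambda$. With the constant $\bar c=2\bar u(h)+h\bar u'(h)$ we conclude that
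\[
|\bar c-c(\lambda)|\le C\lambda/\nu,\qquad\|\SL(\Psi_y/r)-\bar c\|\le C\lambda\|\theta\|/\nu.
\]

Since $\lambda^2+F(m)^2\le C\nu$, the function $\B$ equals $\bar c^2/(2|Z'|^2)$ plus a constant, up to an error $O(\|\theta\|)$ in norm. Bernoulli's equation $\sigma\nu\theta_\xi=|Z'|(\B-Q)$ therefore reads
\[
\theta_\xi=\frac{\bar a}{2|Z'|}-b|Z'|+O(\|\theta\|/\nu),\qquad\bar a=\frac{\bar c^2}{\sigma\nu}=a(\lambda)+O(1/\nu),
\]
with a constant $b$. Averaging shows that $b$ is bounded, so by \eqref{eq:decay} we may replace $|Z'|$ by $e^\tau$. Now multiply by $\cos\theta$ and average. As $\tau+i\theta=-\sum\theta_ke^{-ik\xi}$, the mean value property gives $\langle e^{\pm\tau}\cos\theta\rangle=1$. Hence $b=\bar a/2+O(\|\theta\|/\nu)$, and \eqref{eq:approx} follows.
\end{proof}

\subsection{Crapper's waves}
The equation
\begin{equation}\label{eq:crapper}
\theta_\xi+a\sinh\tau[\theta]=0
\end{equation}
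describes planar capillary waves on deep water. Crapper's solutions \cite{Crapper,OS} are given, for $|A|<1$, by
\[
\tau^A+i\theta^A=2\log\frac{1+Ae^{-i\xi}}{1-Ae^{-i\xi}},\qquad a_A=\frac{1-A^2}{1+A^2}.
\]
Their profiles have the horizontal coordinate
\[
z^A(\xi)=\int_0^\xi e^{\tau^A}\cos\theta^A=\xi+\frac{4A\sin\xi}{1+A^2-2A\cos\xi}.
\]
Changing the sign of $A$ shifts the profile by half a period. For $\xi\in(0,\pi)$, the value $z^A(\xi)$ is strictly increasing in $A$, and $z^{-1/2}(2\pi/3)=2\pi/3-4/\sqrt3<0$. Hence there is $A_*\in(0,1/2)$ such that
\begin{equation}\label{eq:Astar}
0\le z^A\le\pi\text{ on }[0,\pi]\quad\Longleftrightarrow\quad|A|\le A_*.
\end{equation}
We put $\K=\{\theta^A:|A|\le A_*\}$. The following lemma rests on the known non-degeneracy of Crapper's waves. We include its short proof by recurrence relations, a method due to Okamoto and Sh\=oji \cite{OS}.

\begin{lemma}\label{lma:crapper}
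There is $\delta_0>0$ such that every odd solution of \eqref{eq:crapper} with $a\in[1/2,3/2]$ and $\dist(\theta,\K)\le\delta_0$ satisfies $\theta=0$ or $(a,\theta)=(a_A,\theta^A)$ for some $|A|<1$.
\end{lemma}
\begin{proof}
For solutions, convergence in $C^{0,\alpha}$ implies convergence in $C^{1,\alpha}$. By compactness it therefore suffices to argue in $\R\times C^{1,\alpha}$ near each of the points $(a,0)$ and $(a_A,\theta^A)$.

At $\theta=0$ the linearisation has the symbol $k-a$. So for $a\ne1$ only $\theta=0$ occurs near $(a,0)$. At $(1,0)$ we apply the Crandall--Rabinowitz theorem \cite{CR} to \eqref{eq:crapper} with its mean subtracted. The nearby nonzero solutions form a single curve, parametrised by $\theta_1$. Since $\theta^A_1=-4A$, this curve is Crapper's.

Now let $A\neq0$, $a=a_A$ and $b=A^2$. If $\delta\theta$ lies in the kernel of the linearisation, then $\phi=\tau[\delta\theta]=\sum\phi_ke^{ik\xi}$ is even, has zero mean, and solves
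\[
|\partial_\xi|\phi=a\phi\cosh\tau^A=\Big(\frac{2(1-b^2)}{1+b^2-2b\cos2\xi}-a\Big)\phi.
\]
Clearing the denominator, we find for $k\ge2$ that
\[
b(k+a+2)(\phi_{k+2}-b\phi_k)=(k+a-2)(\phi_k-b\phi_{k-2}).
\]
As $b<1$, these differences grow exponentially unless they vanish. So $\phi_k=b\phi_{k-2}$ for all $k\ge2$. The equation for $k=1$ then reduces to $(2a-2)\phi_1=0$. Since also $\phi_0=0$, we get $\phi=0$.

The linearisation is thus an injective compact perturbation of $\partial_\xi$, and so is bounded below from $C^{1,\alpha}$ to $C^{0,\alpha}$. For each $a$ near $a_A$ there is consequently at most one solution near $\theta^A$. It belongs to Crapper's family because $da_A/dA\ne0$.
\end{proof}

\subsection{Result on overhanging and touching waves}
\begin{theorem}\label{thm:short}
Assume \eqref{eq:ass} and \eqref{eq:growth}. There is $L_0>0$ such that, for every period $L<L_0$ and with $\lambda_\pm$ as above, the continuum $\Cc$ of Theorem~\ref{thm:global} satisfies (iv) and none of (i)--(iii). Thus $\Cc$ connects a laminar flow to overhanging waves, and its closure contains a touching wave, which encloses toroidal bubbles. Moreover, $\sup_\Cc\dist(\theta,\K)\to0$ as $L\to0$.
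\end{theorem}
\begin{proof}
Let $\T$ be the set of waves in $\Sigma$ with
\begin{equation}\label{eq:tube}
\lambda_-\le\lambda\le\lambda_+,\qquad h\ge d/2,\qquad\dist(\theta,\K)\le\delta_0.
\end{equation}
We claim that, for large $\nu$, all these inequalities are strict on $\T$. For $h$ this is contained in Lemma~\ref{lma:limit}.

Take any sequence of waves in $\T$ with $\nu\to\infty$. By \eqref{eq:approx} the angles are bounded in $C^{1,\alpha}$. Along a subsequence, $(a(\lambda),\theta)$ thus converges in $\R\times C^1$ to a solution of \eqref{eq:crapper}. By Lemma~\ref{lma:crapper}, the limit is $(a,0)$ or $(a_A,\theta^A)$.

A simple symmetric profile satisfies $0<\SL z<L/2$ for $0<x<L/2$, since a point on a line of symmetry would coincide with its mirror image. By \eqref{eq:decay} and \eqref{eq:Astar}, only $|A|\le A_*$ can therefore occur in the limit. This shows that $\sup_\T\dist(\theta,\K)\to0$.

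Suppose that $\lambda\in\{\lambda_-,\lambda_+\}$ along the sequence. Then $a\in\{1/2,3/2\}$, whereas $a_A\in(3/5,1]$ for $|A|\le A_*$. Hence $\theta\to0$. For these two values of $a$ the operator $\theta\mapsto\theta_\xi+a\tau[\theta]$ is bounded below, so \eqref{eq:approx} gives
\[
\|\theta\|\le C\|\theta\|^3+C\|\theta\|/\nu.
\]
Eventually $\theta=0$, and the wave is trivial. But $(\lambda_\pm,w^{\lambda_\pm})\notin\Sigma$ by Lemma~\ref{lma:index} and the implicit function theorem. The claim is proved.

It follows that $\T$ is open and closed in $\Sigma$. It contains the bifurcation point, and so $\Cc\subset\T$. By \eqref{eq:tube} and Lemma~\ref{lma:limit}, alternatives (i)--(iii) fail, and $\Cc$ is a bounded subset of $\R\times\U_{d/2}$. By Lemma~\ref{lma:M}, its closure in that set is compact. On the other hand, the first paragraph of the proof of Theorem~\ref{thm:global} shows that $\Cc$ itself is not compact. Since $\Cc$ is closed in $\R\times\Oo$, its closure contains a point of $\R\times(\U\setminus\Oo)$, that is, a touching wave.
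\end{proof}

\end{document}
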